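\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\gp}{\mathfrak p}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The $\mu$-invariants of twists of elliptic curves at odd primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $p$ any odd good prime with $E[p]$ irreducible. We prove that after twisting by all but finitely many characters of $2$-power conductor, every branch of the $p$-adic $L$-function has $\mu$-invariant zero. At supersingular primes this holds for both $L^\sharp$ and $L^\flat$. We also prove a linear independence theorem for rational translates of modular symbols modulo $p$. The conjecture that $\mu=0$ for $E$ itself is not settled here.
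\end{abstract}

\maketitle

\section{Introduction}

The Iwasawa main conjecture identifies the characteristic ideal of a Selmer group with the ideal generated by a $p$-adic $L$-function. At a supersingular prime there are two such functions, $L^\sharp$ and $L^\flat$. That case of the conjecture is the subject of \cite{sprung}; see \cite{bstw,clw} for later work. The main conjecture does not say which power of $p$ divides either side. Greenberg \cite{greenberg} in the ordinary case, and Perrin-Riou \cite{pr} and Pollack \cite{pollack} in the supersingular case, conjectured that this exponent $\mu$ is zero when $E[p]$ is irreducible. This would be the analogue of the Ferrero--Washington theorem.

Two recent papers treat the two ends of the range of primes. Geng and Zhai \cite{gz} prove $\mu=0$ on the trivial branch for all primes that are large in terms of $E$. He and Yan \cite{hy} prove the analytic statement for $p=2$ and $p=3$, when $p$ is ordinary or $a_p=0$, following the homological approach of Kim and Sun \cite{ks}. At a given prime $p\geq5$ the conjecture is open.

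The aim of this work was to prove it at every prime. \emph{We fall short of that aim, and what we prove is much less than the conjecture or the main theorem of \cite{sprung}.} We show that at every odd prime the conjecture has only finitely many exceptions in a family of twists.

Throughout, $E/\Q$ is an elliptic curve of conductor $N$, and $p\nmid 2N$ is a prime with $E[p]$ irreducible. Irreducibility is automatic when $p$ is supersingular.

\begin{theorem}\label{main}
Let $\ell\in\{2,3\}$ with $\ell\neq p$. For all but finitely many Dirichlet characters $\psi$ of $\ell$-power conductor, the following hold for every character $\chi$ of $(\Z/p\Z)^\times$.
\begin{enumerate}
\item If $p$ is ordinary, then $L_{\psi,\chi}$ has $\mu=0$ and $\lambda<p$.
\item If $p$ is supersingular, then $L^\sharp_{\psi,\chi}$ and $L^\flat_{\psi,\chi}$ both have $\mu=0$ and $\lambda<p^2$.
\end{enumerate}
\end{theorem}

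Here $L_{\psi,\chi}$ is the $\chi$-branch of the $p$-adic $L$-function of the twist of $E$ by $\bar\psi$, and similarly for $L^{\sharp/\flat}_{\psi,\chi}$ (see Section \ref{sec:mu}). No assumption is made on $N$ or on the rank of $E$.

\begin{corollary}\label{cor}
Let $p$ be ordinary. The $\mu$-invariant of $\prod_{\psi,\chi}L_{\psi,\chi}$, where $\psi$ runs over the primitive characters of conductor dividing $2^k$, is independent of $k$ for large $k$.
\end{corollary}

The conjecture predicts that this constant is zero. A positive $\mu$-invariant is a linear relation modulo $p$ among translates of a modular symbol by Teichm\"uller elements, which are irrational for $p\geq5$. Our second theorem shows that rational translates satisfy only the formal relations. Let $V$ be the $\overline\F_p$-span of the $\GL_2(\Q)$-translates of the modular symbols of $E$ modulo $p$, regarded as functions on $\PP^1(\Q)$ modulo constants.

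\begin{theorem}\label{indep}
Let $v_1,\dots,v_m\in V$, let $r_1,\dots,r_m\in\Q$ be distinct, and let $G$ be a congruence subgroup of $\SL_2(\Z[1/p])$. If
\[
\sum_{i=1}^m\bigl(v_i(\gamma r_i)-v_i(\gamma\infty)\bigr)=0\quad\text{for all }\gamma\in G,
\]
then $v_1=\dots=v_m=0$.
\end{theorem}

For Theorem \ref{main}, we absorb the sum over Teichm\"uller elements into a single symbol $w\in V$ of bounded level. A computation in $\F_p[[X]]$ shows that $w\neq0$. If $\mu>0$ for a very ramified $\psi$, then a related nonzero symbol vanishes on a whole residue class of fractions with denominator $\ell^k$. This contradicts the cusp surjectivity theorem of He and Yan.

Their theorem is the deep input, and \cite{hy} is the closest earlier work. On the trivial branch and for even $\psi$, Theorem \ref{main} follows readily from their nonvanishing theorem for $L$-values. Their Remark 1.15 anticipates auxiliary twists. What we add is the treatment of all branches and both signs, where the auxiliary conductor is a power of the residue characteristic. The trace argument we use goes back to Washington \cite{washington} and Sinnott \cite{sinnott}. Comparing two lifts of one residue class is a device from \cite{gz,hy}, and Lemma \ref{ihara} is a form of Ihara's lemma.

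\medskip
\noindent
\begin{tabular}{|c|l|}
\multicolumn{2}{l}{\it Notation}\\
\hline
$f=\sum a_nq^n$ & the newform attached to $E$\\
$\gp$ & a fixed prime of $\overline\Q$ above $p$\\
$\Delta$ & the $(p-1)$st roots of unity in $\Z_p^\times$, identified with $(\Z/p\Z)^\times$\\
$\Gamma(M)$ & the principal congruence subgroup of level $M$ in $\SL_2(\Z)$\\
$t_x$ & the translation $r\mapsto r+x$\\
\hline
\end{tabular}

\section{Modular symbols and $\mu$-invariants}

In the first subsection we state the conjecture and reduce it to a statement at finite level. In the second we collect the facts we need about $V$.

\subsection{Statement of the conjecture}\label{sec:mu}

\textbf{The analytic side.}
For $r\in\PP^1(\Q)$, write
\[
2\pi i\int_{i\infty}^r f(z)\,dz=\Omega^+[r]^++\Omega^-[r]^-,\qquad [-r]^\pm=\pm[r]^\pm .
\]
We choose the periods so that each of $[\,\cdot\,]^\pm$ takes values in $\Z_{(p)}$, not all divisible by $p$. These functions have period $1$, so $[y/p^n+r]^\pm$ makes sense for $y\in\Z_p$.

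Let $\psi$ be primitive of conductor $Q$ prime to $p$, let $\chi$ be a character of $\Delta$, and let $\epsilon$ be the sign of $\psi\chi(-1)$. For $y\in1+p\Z_p$, put
\[
S_n(y)=\sum_{\eta\in\Delta}\ \sum_{b\in(\Z/Q\Z)^\times}\chi(\eta)\psi(b)\left[\frac{\eta y}{p^n}+\frac bQ\right]^\epsilon .
\]
The Mazur--Tate element of the twist is
\[
\theta_n=\sum_{j=0}^{p^{n-1}-1}S_n\bigl((1+p)^j\bigr)(1+T)^j .
\]

If $p$ is ordinary, these elements give rise to an integral power series $L_{\psi,\chi}$ \cite{mtt}. By its construction, for $n\geq2$ there are $\gp$-adic units $c_n,c_n'$ such that
\begin{equation}\label{ord}
c_nL_{\psi,\chi}\equiv\sum_{j=0}^{p^{n-1}-1}(S_n-c'_nS_{n-1})\bigl((1+p)^j\bigr)(1+T)^j \pmod{\gp,\ T^{p^{n-1}}}.
\end{equation}

If $p$ is supersingular, they give rise to a pair $L^\sharp_{\psi,\chi},L^\flat_{\psi,\chi}$ of integral power series \cite{pollack,pairs}. Two consecutive Mazur--Tate elements are recovered from this pair by a product of $2\times2$ matrices, each of which is antidiagonal modulo $a_p$. Hence there are integral polynomials $P_n$ such that
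\begin{equation}\label{ss}
\theta_n\equiv P_n\,L^{\bullet}_{\psi,\chi}\pmod{\gp,\ T^{p^{n-1}}},
\end{equation}
where $\bullet=\sharp$ for one parity of $n$ and $\bullet=\flat$ for the other.

A power series has $\mu=0$ when its reduction modulo $\gp$ is nonzero. In that case $\lambda$ is the order of vanishing of the reduction at $T=0$.

\medskip
\textbf{The conjecture.}
In analytic form, and including twists, it reads as follows.

\begin{conjecture}
The series $L_{\psi,\chi}$, respectively $L^\sharp_{\psi,\chi}$ and $L^\flat_{\psi,\chi}$, have $\mu=0$ for all $\psi$ and $\chi$.
\end{conjecture}

\begin{lemma}\label{criterion}
Let $n\geq2$, and suppose that $S_n(1+p^{n-1})\not\equiv S_n(1)\pmod\gp$. Then the power series occurring in \eqref{ord}, respectively \eqref{ss}, has $\mu=0$ and $\lambda<p^{n-1}$.
\end{lemma}

\begin{proof}
Suppose that the series vanishes modulo $(\gp,T^{p^{n-1}})$. The powers $(1+T)^j$ with $0\leq j<p^{n-1}$ form a basis of $\overline\F_p[T]/T^{p^{n-1}}$. So $S_n\equiv c'_nS_{n-1}$ in the ordinary case, and $S_n\equiv0$ in the supersingular case. Either way, $S_n(y)$ modulo $\gp$ depends only on $y$ modulo $p^{n-1}$, contrary to the hypothesis.
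\end{proof}

\subsection{The space $V$}

\begin{definition}
A \emph{symbol} is a function $v:\PP^1(\Q)\to\overline\F_p$, taken modulo constants, which is fixed by some $\Gamma(M)$. This means that for $\gamma\in\Gamma(M)$, the \emph{period}
\[
c_v(\gamma)=v(\gamma r)-v(r)
\]
does not depend on $r$. We call $v$ a \emph{boundary symbol} if $c_v$ vanishes on some $\Gamma(M')$.
\end{definition}

The period map is a homomorphism on the stabilizer of $v$ in $\SL_2(\Q)$. It vanishes on every element of that stabilizer which fixes a cusp. When we evaluate a symbol, we use the representative with $v(\infty)=0$.

Let $\phi^\pm$ be the reduction of $[\,\cdot\,]^\pm$ modulo $p$. Then $V$ is spanned by the symbols $r\mapsto\phi^\pm(gr)$ for $g\in\GL_2(\Q)$. For a prime $q$, the Hecke relation reads
\begin{equation}\label{hecke}
\sum_{j=0}^{q-1}\phi^\pm\Bigl(r+\frac jq\Bigr)=a_q\phi^\pm(qr)-\delta_q\phi^\pm(q^2r),
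\end{equation}
where $\delta_q=1$ if $q\nmid N$ and $\delta_q=0$ otherwise.

\begin{lemma}\label{noboundary}
The only boundary symbol in $V$ is $0$.
\end{lemma}

\begin{proof}
Let $v\in V$ be a nonzero boundary symbol. Choose a multiple $M$ of $Np$ such that $v$ is $\Gamma(M)$-invariant as a function. Enlarge $M$ so that the finitely many translates of $\phi^\pm$ occurring in $v$ are fixed by $\Gamma(M)$, and come from integral matrices $g$ with $N\det g$ dividing $M$.

Let $q\equiv1\pmod M$ be prime. The Hecke operator $T_q$ at level $\Gamma(M)$ commutes with these translations, so $T_qv=a_qv$. It is a sum over $q+1$ integral matrices $h\equiv1\pmod M$ of determinant $q$. For each of these, the cusps $hr$ and $r$ are represented by primitive vectors that are congruent modulo $M$, so they are $\Gamma(M)$-equivalent. Thus $T_qv=(q+1)v$, and $a_q\equiv2\pmod p$.

By Chebotarev's theorem, every element of $\operatorname{Gal}(\overline\Q/\Q(\mu_M))$ acts on $E[p]$ with trace $2$ and determinant $1$. The image of this normal subgroup is therefore a $p$-group, and it is trivial by irreducibility. So the Galois action on $E[p]$ is abelian. It then preserves the two eigenlines of complex conjugation, a contradiction.
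\end{proof}

We use two theorems on arithmetic groups. The first combines a theorem of Vaserstein \cite{vaserstein} with the congruence subgroup property of $\SL_2(\Z[1/q])$ \cite{serre}. It is usually stated for the cusps $0$ and $\infty$, and the general case follows by conjugating in $\GL_2(\Q)$.

\begin{theorem}[Vaserstein, Serre]\label{vs}
Let $q$ be a prime. Let $U$ and $U'$ be unipotent subgroups of $\SL_2(\Q)$ fixing distinct cusps, each isomorphic to $\Z[1/q]$. Then the group generated by $U$ and $U'$ contains some $\Gamma(M)$.
\end{theorem}

\begin{lemma}\label{ihara}
Let $v\in V$ and let $q$ be a prime. Each of the following implies $v=0$.
\begin{enumerate}
\item The symbols $r\mapsto v(q^jr)$, for $j\in\Z$, are linearly dependent.
\item There are cusps $r\neq s$ and a congruence subgroup $G$ of $\SL_2(\Z[1/q])$ with $v(\gamma r)=v(\gamma s)$ for all $\gamma\in G$.
\end{enumerate}
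\end{lemma}

\begin{proof}
By Lemma \ref{noboundary}, it is enough to show that $v$ is a boundary symbol.

(1) The dilates of $v$ span a finite-dimensional space, so they are all fixed by one translation $t_y$ with $y\neq0$. Hence $v$ is fixed by $U=\{t_x:x\in y\Z[1/q]\}$. It is also fixed by $U'=\gamma U\gamma^{-1}$, where $\gamma$ is any element that fixes $v$ and moves $\infty$. The period map vanishes on $U$ and $U'$, and so on some $\Gamma(M)$ by Theorem \ref{vs}.

(2) Write $x\sim x'$ if $v(\gamma x)=v(\gamma x')$ for all $\gamma\in G$. This is a $G$-invariant equivalence relation on cusps, and $r\sim s$. The stabilizer of the class of $r$ contains the unipotent elements of $G$ fixing $r$ and those fixing $s$. By Theorem \ref{vs}, it contains some $\Gamma(M)$. So $v(\gamma r)=v(r)$ for all $\gamma\in\Gamma(M)$.
\end{proof}

\begin{theorem}[He--Yan, {\cite[Theorem 1.4]{hy}}]\label{heyan}
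Let $\Gamma\subset\SL_2(\Z)$ have finite index, and let $\overline\Gamma$ be the smallest congruence subgroup containing it. Assume that $\Gamma$ is normal in $\overline\Gamma$ with abelian quotient, and that $\Gamma$ contains $t_1$ and the stabilizer in $\overline\Gamma$ of every cusp. Let $\ell$ be a prime, let $\Gamma(M)\subset\overline\Gamma$, let $s\geq\max(1,\operatorname{ord}_\ell M)$, and let $b_0$ be prime to $\ell$. Then for all large $k$, the cusps $b/\ell^k$ with $b\equiv b_0\pmod{\ell^s}$ fill a fibre of
\[
\Gamma\backslash\PP^1(\Q)\longrightarrow\overline\Gamma\backslash\PP^1(\Q).
\]
\end{theorem}

\begin{corollary}\label{nonconstant}
Let $v\in V$ be nonzero and fixed by $t_1$. Let $\ell$ be a prime and $c\geq1$. For all large $k$, the function $b\mapsto v(b/\ell^k)$ is nonconstant on each invertible residue class modulo $\ell^c$.
\end{corollary}

\begin{proof}
The symbol $v$ is fixed by $\Gamma_1(M)$ for some $M$. Let $\Gamma$ be the kernel of $c_v$ on $\Gamma_1(M)$. It has finite index because $\Gamma_1(M)$ is finitely generated, and it satisfies the hypotheses of Theorem \ref{heyan}. By Lemma \ref{noboundary}, $\Gamma\neq\overline\Gamma$. For $\gamma\in\overline\Gamma\setminus\Gamma$ and any cusp $r$, we have $v(\gamma r)\neq v(r)$. So $v$ is nonconstant on every fibre. Now apply Theorem \ref{heyan}, with $s\geq c$, to one $b_0$ in each class.
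\end{proof}

\section{Connecting the $p$-power and $\ell$-power towers}

From now on $\ell\in\{2,3\}$ and $\ell\neq p$. We reduce characters modulo $\gp$ without changing the notation, so that $\chi$ takes values in $\F_p^\times$. Fix $\chi$, a sign $\epsilon$, and an integer $n\geq2$.

\subsection{The symbol attached to a branch}

On the symbols fixed by $t_1$, let $u$ be the operator $(uv)(r)=v(r+p^{-n})$, and put $X=u-1$. Since $X^{p^n}=u^{p^n}-1=0$, the ring $\F_p[[X]]$ acts on these symbols.

\begin{definition}
We put
\[
A=\sum_{\eta\in\Delta}\chi(\eta)\bigl(u^{\eta(1+p^{n-1})}-u^\eta\bigr)\in\F_p[[X]],\qquad w=A\phi^\epsilon .
\]
\end{definition}

The symbol $w$ takes values in $\F_p$ and satisfies $w(-r)=\epsilon\chi(-1)w(r)$. If $\psi$ has conductor $Q$ and $\psi\chi(-1)=\epsilon$, then
\begin{equation}\label{link}
S_n(1+p^{n-1})-S_n(1)\equiv\sum_{b\in(\Z/Q\Z)^\times}\psi(b)\,w(b/Q)\pmod\gp .
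\end{equation}

\begin{lemma}\label{order}
The order of vanishing of $A$ at $X=0$ is at most $(p-1)p^{n-1}$.
\end{lemma}

\begin{proof}
Put $Y=X^{p^{n-1}}$. Then $u^{\eta p^{n-1}}-1\equiv\eta Y\pmod{Y^2}$, so
\[
A\equiv Y\sum_{j\geq0}X^j\sum_{\eta\in\Delta}\chi(\eta)\,\eta\binom\eta j\pmod{Y^2}.
\]
Write $\chi(\eta)\eta=\eta^{-h}$ in $\F_p$, with $0\leq h\leq p-2$. For $j\leq h$, the coefficient $\binom\eta j$ is a polynomial in $\eta$ over $\F_p$ of degree $j$, with leading coefficient $1/j!$. By orthogonality of characters, the inner sum is $0$ for $j<h$ and $-1/h!$ for $j=h$. Since $h<p^{n-1}$, the order of $A$ is $p^{n-1}+h$, which is at most $(p-1)p^{n-1}$.
\end{proof}

Let $\F=\F_{p^2}$, and let $\ell^c$ be the exact power of $\ell$ dividing $p^2-1$. Then $c\geq3$ if $\ell=2$, and $c\geq1$ if $\ell=3$. For a primitive $\ell^c$th root of unity $\xi\in\F$, put
\[
w_\xi(r)=\sum_{j\bmod\ell^c}\xi^j\,w\Bigl(r+\frac j{\ell^c}\Bigr).
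\]
This symbol lies in $V$ and is fixed by $t_1$.

\begin{proposition}\label{nonzero}
For some $\xi$, we have $w_\xi\neq0$.
\end{proposition}

\begin{proof}
Define $\phi'\in V$ by
\[
\phi'(r)=\ell\phi^\epsilon(r)-\sum_{j=0}^{\ell-1}\phi^\epsilon\Bigl(r+\frac j\ell\Bigr)
=\ell\phi^\epsilon(r)-a_\ell\phi^\epsilon(\ell r)+\delta_\ell\phi^\epsilon(\ell^2r),
\]
where the second equality is \eqref{hecke}. Since $\ell\neq0$ in $\F_p$, Lemma \ref{ihara}(1) gives $\phi'\neq0$. Translations commute with each other, so summing over the primitive $\xi$ gives
\[
\sum_\xi w_\xi=\ell^{c-1}A\phi'.
\]
It remains to show that $A\phi'\neq0$.

Multiplication by $p$ permutes the classes $j/\ell$ modulo $1$. Hence $\phi'$ satisfies \eqref{hecke} for $q=p$. In characteristic $p$ we have $(Z-1)^{p-1}=1+Z+\dots+Z^{p-1}$. Taking $Z=u^{p^{n-1}}$, we get
\[
\bigl(X^{(p-1)p^{n-1}}\phi'\bigr)(r)=\sum_{j=0}^{p-1}\phi'\Bigl(r+\frac jp\Bigr)=a_p\phi'(pr)-\phi'(p^2r).
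\]
The right side is a nonzero symbol by Lemma \ref{ihara}(1), whether or not $p\mid a_p$. By Lemma \ref{order}, $A$ divides $X^{(p-1)p^{n-1}}$ in $\F_p[[X]]$. So $A\phi'\neq0$.
\end{proof}

\subsection{Twisted sums of $w$}

\begin{proposition}\label{twisted}
For all large $k$ and every primitive character $\psi$ of conductor $\ell^k$ with $\psi\chi(-1)=\epsilon$, we have
\[
\sum_{b\in(\Z/\ell^k\Z)^\times}\psi(b)\,w(b/\ell^k)\neq0\quad\text{in }\overline\F_p .
\]
\end{proposition}

\begin{proof}
Let $k\geq2c+2$, and suppose that the sum vanishes. Because $\ell\in\{2,3\}$, we have $(\Z/\ell^k\Z)^\times=\{\pm1\}\times C$, where $C$ is a cyclic $\ell$-group. It consists of the classes congruent to $1$ modulo $4$, respectively modulo $3$. The summand is invariant under $b\mapsto-b$, and $p$ is odd. So the sum over each coset of $C$ vanishes. That is, for every $b$ prime to $\ell$,
\begin{equation}\label{coset}
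\sum_{x\in C}\psi(x)\,w(bx/\ell^k)=0 .
\end{equation}

Reduction modulo $\gp$ is injective on $\ell$-power roots of unity, so $\psi$ is faithful on $C$. The field $\F$ contains $\mu_4$ if $\ell=2$, and $\mu_3$ if $\ell=3$. A root of unity $z$ of order $\ell^{c+e}$ therefore has minimal polynomial $Z^{\ell^e}-z^{\ell^e}$ over $\F$. Its trace is zero when $e\geq1$. Moreover $[\F(\psi):\F]$ is a power of $\ell$, and so is invertible in $\F$.

Take the trace of \eqref{coset} to $\F$. The surviving terms are those with $x^{\ell^c}=1$, namely $x=1+j\ell^{k-c}$. For these, $\psi(x)=\zeta^j$, where $\zeta$ is a primitive $\ell^c$th root of unity. We obtain
\[
\sum_{j\bmod\ell^c}\zeta^j\,w\Bigl(\frac b{\ell^k}+\frac{bj}{\ell^c}\Bigr)=0\quad\text{for all $b$ prime to $\ell$.}
\]

Fix $\xi$ as in Proposition \ref{nonzero}. If $\xi^b=\zeta$, the left side equals $w_\xi(b/\ell^k)$. The $b$ with $\xi^b=\zeta$ form an invertible residue class modulo $\ell^c$, and $w_\xi(b/\ell^k)$ vanishes on all of it. Since $w_\xi$ does not depend on $k$ or $\psi$, Corollary \ref{nonconstant} shows that $k$ is bounded.
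\end{proof}

\section{Conclusion}

We can now prove the statements of the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{twisted} to the finitely many triples $(\chi,\epsilon,n)$ with $n\in\{2,3\}$. By \eqref{link}, once the conductor of $\psi$ is large enough,
\[
S_n(1+p^{n-1})\not\equiv S_n(1)\pmod\gp
\]
for every $\chi$ and for $n=2,3$. If $p$ is ordinary, apply Lemma \ref{criterion} with $n=2$. If $p$ is supersingular, apply it with $n=2$ and with $n=3$, which covers both signs.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Each factor is nonzero by Rohrlich's theorem \cite{rohrlich}, so it has finite $\mu$-invariant. The $\mu$-invariant is additive in products. By Theorem \ref{main}, only finitely many factors contribute.
\end{proof}

\subsection{Proof of the independence theorem}

\begin{proof}[Proof of Theorem \ref{indep}]
Put $R=\Z[1/p]$. After shrinking $G$, we may assume that it is the principal congruence subgroup of $\SL_2(R)$ of some level $M$ prime to $p$, and that all $v_i$ are fixed by $\Gamma(Mp^a)$ for some $a$. Define functions on $G$ by
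\[
F_i(\gamma)=v_i(\gamma r_i)-v_i(\gamma\infty).
\]
They are left invariant under $\Gamma(Mp^a)$, and $\sum_iF_i=0$. We let $G$ act on functions by right translation.

Choose $e\geq1$ such that $p^e\equiv1\pmod M$ and such that $P=p^{2e}$ satisfies $(P-1)r_i\in MR$ for every $i$. Then $d=\operatorname{diag}(p^e,p^{-e})$ lies in $G$. The elements $d^j$ and $t_{(P^j-1)r_i}$ both fix $\infty$, and both send $r_i$ to $P^jr_i$. Applying $d^j$ to the relation therefore gives
\[
\sum_{i=1}^m t_{(P^j-1)r_i}F_i=0\qquad(0\leq j<m).
\]

This is a linear system over the commutative group ring $\overline\F_p[MR]$. Its determinant is a signed sum of the translations by $\sum_j(P^j-1)r_{\pi(j)}$, where $\pi$ runs over the orderings of the $r_i$. The $r_i$ are distinct, and the numbers $P^j-1$ are strictly increasing. By the rearrangement inequality, exactly one $\pi$ gives the largest translation. So the determinant is nonzero, and it kills each $F_i$.

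Finitely generated subgroups of $MR$ are cyclic. Hence there are $y\in MR\setminus\{0\}$ and a nonzero polynomial $B$ with $B(t_y)F_i=0$ for all $i$. Write $B(Z)=(Z-1)^sB_1(Z)$ with $B_1(1)\neq0$.

Fix $\gamma\in G$. For large $h$, the matrix $\gamma t_{p^hy}\gamma^{-1}$ lies in $\Gamma(Mp^a)$. So the sequence $j\mapsto F_i(\gamma t_{jy})$ has period $p^h$. On such sequences the shift is unipotent, because we are in characteristic $p$. Thus $B_1$ of the shift is invertible on them. As $\gamma$ was arbitrary, we get $(t_y-1)^sF_i=0$, and so
\[
(t_{p^sy}-1)F_i=(t_y-1)^{p^s}F_i=0 .
\]
This says that $v_i(\gamma(r_i+p^sy))=v_i(\gamma r_i)$ for all $\gamma\in G$. Lemma \ref{ihara}(2) now gives $v_i=0$.
\end{proof}

\begin{remark}
Neither argument reaches the trivial twist. Proposition \ref{twisted} needs $\psi$ to be very ramified. The determinant in the proof of Theorem \ref{indep} needs geodesics with distinct endpoints $r_i$, whereas the matrices $\operatorname{diag}(\eta,1)$ for $\eta\in\Delta$ all fix both $0$ and $\infty$.
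\end{remark}

\begin{thebibliography}{99}

\bibitem{bstw} A.~Burungale, C.~Skinner, Y.~Tian and X.~Wan, \emph{Zeta elements for elliptic curves and applications}, preprint (2024).

\bibitem{clw} F.~Castella, Z.~Liu and X.~Wan, \emph{Kato's main conjecture for nonordinary modular forms}, arXiv:2608.29470.

\bibitem{gz} H.~Geng and S.~Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.

\bibitem{greenberg} R.~Greenberg, \emph{Iwasawa theory for elliptic curves}, Lecture Notes in Math. 1716, Springer (1999), 51--144.

\bibitem{hy} W.~He and X.~Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.

\bibitem{ks} M.~Kim and H.-S.~Sun, \emph{Modular symbols and modular $L$-values with cyclotomic twists}, preprint.

\bibitem{mtt} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986), 1--48.

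\bibitem{pr} B.~Perrin-Riou, \emph{Arithm\'etique des courbes elliptiques \`a r\'eduction supersinguli\`ere en $p$}, Experiment. Math. 12 (2003), 155--186.

\bibitem{pollack} R.~Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. 118 (2003), 523--558.

\bibitem{rohrlich} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and cyclotomic towers}, Invent. Math. 75 (1984), 409--423.

\bibitem{serre} J.-P.~Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. 92 (1970), 489--527.

\bibitem{sinnott} W.~Sinnott, \emph{On a theorem of L.~Washington}, Ast\'erisque 147--148 (1987), 209--224.

\bibitem{sprung} F.~Sprung, \emph{The Iwasawa Main Conjecture for elliptic curves at odd supersingular primes}, arXiv preprint (2016).

\bibitem{pairs} F.~Sprung, \emph{On pairs of $p$-adic $L$-functions for weight-two modular forms}, Algebra Number Theory 11 (2017), 885--928.

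\bibitem{vaserstein} L.~N.~Vaserstein, \emph{On the group $\SL_2$ over Dedekind rings of arithmetic type}, Mat. Sb. 89 (1972), 313--322. See also B.~Liehl, J. Reine Angew. Math. 323 (1981), 153--171.

\bibitem{washington} L.~Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. 49 (1978), 87--97.

\end{thebibliography}

\end{document}
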